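\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\rot}{{\rm rot}}
\newcommand{\id}{{\rm id}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\DC}{{\rm Diff}_c^r}

\title[Square roots of twists and actions on one-manifolds]
{Square roots of twists and actions of diffeomorphism groups on one-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq2$, we exhibit a nontrivial element of $\Diff_c^\infty(\R^n)_0$
that acts trivially in every orientation preserving action of this group on the circle.
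The proof consists of the pigeonhole principle and one identity
between twist maps. With the classical simplicity theorem, this gives a short proof of
the theorem of Matsumoto, in the stronger form due to Chen and Mann:
if $M$ is connected, $\dim(M)\geq2$ and $r\neq\dim(M)+1$, then $\DC(M)_0$
has no nontrivial action on the line or the circle, even by homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Can the diffeomorphism group of a manifold act nontrivially on a manifold of
smaller dimension? This note concerns the case of this question of \'E.~Ghys \cite{G}
in which the second manifold is the line or the circle.
Throughout, $M$ is a connected smooth manifold with empty boundary,
and $r\in\{0,1,\dots,\infty\}$. We write $\DC(M)_0$ for the group
of $C^r$ diffeomorphisms of $M$ (homeomorphisms if $r=0$) that are joined to
the identity by a compactly supported isotopy.

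When $\dim(M)\geq2$ and $r\neq\dim(M)+1$, K.~Mann \cite{Ma} excluded actions by
$C^2$ diffeomorphisms. For $r=0$, E.~Militon \cite{Mi} excluded actions by homeomorphisms.
Then came the following result \cite{Mt}.

\begin{theorem}\label{tMt} {\rm (S. Matsumoto)}
Let $\dim(M)\geq2$ and $r\neq\dim(M)+1$. Then $\DC(M)_0$ has no nontrivial
homomorphism to $\Diff^1(\R)$ or to $\Diff^1(S^1)$.
\end{theorem}

Matsumoto conjectured that the action need not be assumed differentiable.
L.~Chen and K.~Mann \cite{CM} confirmed this for the same values of $r$.

\begin{theorem}\label{tCM} {\rm (L. Chen and K. Mann)}
Let $\dim(M)\geq2$ and $r\neq\dim(M)+1$. Then $\DC(M)_0$ has no nontrivial
homomorphism to $\Homeo(S^1)$.
\end{theorem}

This contains Theorem \ref{tMt}, because $\Homeo(\R)$ embeds in $\Homeo(S^1)$ by one point
compactification. Our aim is a simpler proof of Theorem \ref{tCM}, and hence of Theorem \ref{tMt}.
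Like the earlier proofs, it relies on the following classical theorem.
See \cite{A,F,EK} for $r=0$, \cite{E,Mr} for $1\leq r<\infty$, and \cite{E,Th} for $r=\infty$.

\begin{theorem}\label{tS}
If $r\neq\dim(M)+1$, the group $\DC(M)_0$ is simple.
\end{theorem}

We need it only for the reduction to the next statement, whose proof is elementary.

\begin{theorem}\label{T}
Let $n\geq2$ and $\GG=\Diff_c^\infty(\R^n)_0$. There is an element $c\neq\id$ of $\GG$
such that $\Phi(c)=\id$ for every homomorphism $\Phi:\GG\to\Homeo_+(S^1)$.
\end{theorem}

Indeed, a chart of $M$ diffeomorphic to $\R^n$ makes $\GG$ a subgroup of $\DC(M)_0$.
The latter group is infinite and simple, so any action of it on $S^1$ preserves the
orientation. The kernel contains $c$, and is therefore the whole group.
Thus Theorem \ref{T} implies Theorems \ref{tCM} and \ref{tMt}.

The proof in \cite{Mt} rests on the rigidity of $C^1$ actions of a Baumslag--Solitar group
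\cite{BMNR} and on a series of fixed point results.
The proof in \cite{CM}, which also classifies the actions when $\dim(M)=1$,
first uses perfectness and fragmentation to show that $\DC(M)_0$ has no proper subgroup of countable index.
It then separates supports by H\"older's theorem, constructs a continuous injection from an
open subset of $M$ into the target, and applies invariance of domain.
None of these steps occurs below. We work with a single arc of $S^1$, and write down a
few elements of its stabilizer until we reach one that cannot preserve it.

Several ingredients have earlier sources. The idea of playing infinite products
of small diffeomorphisms against the countability of a family of arcs comes from \cite{CM}.
The Klein bottle relation $\tau c\tau^{-1}=c^{-1}$ was applied to groups of
homeomorphisms of the disc by D.~Calegari and D.~Rolfsen \cite{CR} and by J.~Hyde \cite{H},
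and M.~Triestino \cite{Tr} combined it with rotation numbers to treat actions on the circle.
Taking a commutator with a map that displaces a support is a standard device \cite{A,E}.
The step that appears to be new is the square root constructed in Section 4.

Section 2 introduces $c$ and the stabilizer $\HH$ of the arc.
In Section 3 we find a twist in $\HH$, and in Section 4 we obtain from it
an element of $\HH$ that displaces the unit ball. Section 5 completes the proof.

\section{The element $c$ and the subgroup $\HH$}

Fix $n\geq2$ and a homomorphism $\Phi:\GG\to\Homeo_+(S^1)$. We put $[y,x]=yxy^{-1}x^{-1}$,
and say that a map is \emph{supported in} a set if it is the identity outside that set.
For $x\in\GG$, let $\rot(x)\in\R/\Z$ be the rotation number of $\Phi(x)$.
Recall that $\rot$ is invariant under conjugation, that it is additive on commuting elements, and
that $\rot(x)=0$ if and only if $\Phi(x)$ has a fixed point \cite{G2}.

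Let $R_\theta$ be the rotation of $\R^n=\R^2\times\R^{n-2}$ through the angle $\theta$ in the
first factor. A smooth compactly supported function $f:[0,\infty)\to\R$, constant near $0$,
defines a \emph{twist}
$$T_f(z)=R_{f(|z|)}(z).$$
We have $T_{f_1}T_{f_2}=T_{f_1+f_2}$, and the isotopy $T_{\lambda f}$ ($0\leq\lambda\leq1$)
shows that $T_f\in\GG$.

Let $B$ be the closed unit ball. Choose a twist $\tau$ supported in $B$ and
equal to $R_\pi$ on $\{|z|\leq1/2\}$. Choose also $b\in\GG\setminus\{\id\}$ supported in a ball
$E\subset\{|z|\leq1/2\}$ with $R_\pi(E)\cap E=\emptyset$, and define
$$c=[b,\tau].$$
The elements $b$ and $\tau b\tau^{-1}$ have disjoint supports, so they commute.
Conjugation by $\tau$ exchanges them, since $\tau^2$ is the identity on $E$.
Hence $c$ is a nontrivial element supported in $B$, and
\begin{equation}\label{e1}
\tau c\tau^{-1}=c^{-1},\qquad \rot(c)=0.
\end{equation}

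From now on, suppose for contradiction that $\Phi(c)\neq\id$.
Let $J$ be a component of $S^1\setminus\Fix(\Phi(c))$. Since $\rot(c)=0$, it is an
open arc, whose endpoints may coincide. Put
$$\HH=\{x\in\GG\mid\Phi(x)(J)=J\}.$$
As the action preserves the orientation, $x\in\HH$ if and only if $\Phi(x)$ fixes the endpoints of $J$.
In particular $\rot$ vanishes on $\HH$.

\begin{lemma}\label{l}
{\rm (a)} If $x^2\in\HH$ and $\rot(x)=0$, then $x\in\HH$.

{\rm (b)} If $x\in\HH$ and $y\in\GG$ commutes with $x^2$, then $[y,x]\in\HH$.
\end{lemma}

\begin{proof}
(a) Cut the circle at a fixed point of $\Phi(x)$. Then $\Phi(x)$ becomes an increasing
homeomorphism of an interval, so it has the same fixed points as its square.

(b) The element $yxy^{-1}$ has square $x^2$ and rotation number $0$. It lies in $\HH$ by (a),
and so does $yxy^{-1}x^{-1}$.
\end{proof}

\section{A twist in $\HH$}

\begin{proposition}\label{p1}
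There are numbers $1<s<t$ and a twist $h=T_f\in\HH$ such that $f=0$ on $[0,1]$ and $f=\pi$ on $[s,t]$.
\end{proposition}

\begin{proof}
Take smooth functions $\varphi_i$ ($i\in\N$) with pairwise disjoint supports in $(1,2)$,
each equal to $\pi$ on some interval of positive length. Take positive integers
$m_i\geq2^i\|\varphi_i\|_{C^i}$. Then for every subset $S\subset\N$, the function
$$f_S=\sum_{i\in S}\varphi_i/m_i$$
is smooth. The twist $T_{f_S}$ is the identity on $B$, so it commutes with $c$.
Therefore $\Phi(T_{f_S})(J)$ is a component of $S^1\setminus\Fix(\Phi(c))$.

There are countably many components and uncountably many subsets.
So two distinct subsets $S$ and $S'$ give the same component, which means that $T_{f_S-f_{S'}}\in\HH$.
By symmetry we may suppose that there is $i\in S\setminus S'$.
The function $f=m_i(f_S-f_{S'})$ has the required properties.
\end{proof}

\section{A square root that displaces $B$}

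\begin{proposition}\label{p2}
There is $g\in\HH$ such that $g(B)\cap B=\emptyset$ and $g^2$ is the identity on $B$.
\end{proposition}

\begin{proof}
Let $h=T_f$, $s$ and $t$ be as in Proposition \ref{p1}. Put
$$\Omega=\{|z|<t\},\qquad D_0=\{|z|\leq s\}.$$
Let $\rho$ be the twist whose angle function is $\pi$ on $[0,t]$ and $f$ on $[s,\infty)$.
Then $\rho=R_\pi$ on $\Omega$, and
$$h=\rho u_0,$$
where $u_0$ is a twist supported in $D_0$.

Choose a small closed round ball $D_1\subset\Omega\setminus D_0$ disjoint from $D_2=R_\pi(D_1)$.
There is $k\in\GG$, supported in $\Omega\setminus D_2$, which exchanges $D_0$ and $D_1$ and satisfies
$k^2=\id$ on $D_0$. To obtain it, shrink $D_0$ and $D_1$ about their centers, translate the two small
balls until their centers are exchanged, and enlarge them to fill $D_1$ and $D_0$.
Since $\Omega\setminus D_2$ is connected and $n\geq2$, the balls can be kept disjoint and inside
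$\Omega\setminus D_2$. The resulting maps $D_0\to D_1$ and $D_1\to D_0$ have the form
$z\mapsto\lambda z+v$ with $\lambda>0$, so they are mutually inverse.
The isotopy extension theorem now gives $k$.

Define two copies of $u_0$, supported in $D_1$ and $D_2$ respectively, by
$$u_1=ku_0k^{-1},\qquad u_2=\rho u_1\rho^{-1}=hu_1h^{-1}.$$
The last equality holds because $\rho=h$ on $D_1$.
Since $\rho^2$ is the identity on $\Omega$, the maps $\rho^2,u_0,u_1,u_2$ have disjoint supports
and commute. Moreover:
\begin{itemize}
\item conjugation by $\rho$ exchanges $u_1$ and $u_2$, and fixes $u_0$;
\item conjugation by $k$ exchanges $u_0$ and $u_1$, and fixes $u_2$ and $\rho^2$.
\end{itemize}
In particular the three elements $\rho$, $u_0^{-1}$ and $u_1u_2$ commute with one another. Put
$$g=k\,(\rho\,u_0^{-1}u_1u_2)\,k^{-1}.$$
Then
\begin{equation}\label{e2}
g^2=k\,(\rho^2u_0^{-2}u_1^2u_2^2)\,k^{-1}=\rho^2u_0^2\,u_1^{-2}u_2^2=h^2\,[u_1^{-2},h].
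\end{equation}
The map $h^2$ is the identity on $D_1$, so it commutes with $u_1$.
Hence $g^2\in\HH$ by (\ref{e2}) and Lemma \ref{l}(b). As the $u_i$ are conjugate to one another,
$$\rot(g)=\rot(\rho)-\rot(u_0)+2\,\rot(u_0)=\rot(h)=0.$$
Thus $g\in\HH$ by Lemma \ref{l}(a).

Each of $h$, $u_1$ and $u_2$ is the identity on $B$, and by (\ref{e2}) so is $g^2$.
Finally, $k^{-1}$ sends $D_0$ to $D_1$, the map $\rho u_0^{-1}u_1u_2$ sends $D_1$ to $D_2$,
and $k$ is the identity on $D_2$. So $g(B)\subset g(D_0)=D_2$, which is disjoint from $B$.
\end{proof}

\section{Proof of Theorem \ref{T}}

Let $g$ be given by Proposition \ref{p2}. Since $\tau$ is supported in $B$, it commutes with $g^2$.
By Lemma \ref{l}(b), the group $\HH$ contains
$$w=[\tau,g]=\tau\cdot(g\tau^{-1}g^{-1}).$$
The second factor is supported in $g(B)$, and so commutes with $c$. Hence (\ref{e1}) gives
$$wcw^{-1}=c^{-1}.$$
Now $\Phi(c)$ moves all the points of $J$ in one direction, and its inverse moves them in the other.
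These two maps cannot be conjugate by the increasing homeomorphism $\Phi(w)|_J$ of $J$.
This contradiction proves that $\Phi(c)=\id$. As $c$ was chosen independently of $\Phi$, the theorem follows.
\qed

\begin{remark}
The use of uncountably many elements in Section 3 cannot be avoided.
The group $\GG$ is left orderable (see \cite{CR,CM}), so each of its countable subgroups
acts faithfully on the line.
\end{remark}

\end{document}
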